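# Long elementary components of Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every fat point defined over $\overline{\mathbb Q}$ has a finite flat cover which lies only on elementary components of the Hilbert scheme, and all of whose deformations contain the given fat point. The degree of the cover is polynomial in the size of the equations of the fat point, so it may be polylogarithmic in its degree. As a consequence, we find elementary components whose general algebra has degree $d$, Hilbert function bounded by a power of $\log d$, and socle degree $d^{1-o(1)}$. No standard graded algebra behaves in this way. We also extend the classical cleaving of long tails of ones to tails of any height, after an arbitrary initial segment. Our examples show that the form of this bound is optimal.

**Keywords:** Hilbert scheme of points, elementary component, cleavability, Hilbert function, ray family.

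## 1. Introduction

An irreducible component of $\operatorname{Hilb}_d(\mathbb A^n)$ is *elementary* if all its points are local algebras. A general point of any component is a product of general points of elementary ones. Thus the leading question of Jelisiejew's thesis [J17], to describe the components, reduces to the following one.

> *What can a general algebra on an elementary component look like?*

The known examples suggest that such an algebra is short: its socle degree is small compared to the values of its Hilbert function. The known smoothing techniques suggest the same, since they split points off long and thin algebras. We show that, up to a small factor, general algebras can imitate any algebra with short equations, even a curvilinear one.

### 1.1. Overview and main results

Throughout, $\Bbbk$ is algebraically closed of characteristic zero. For a finite local algebra $(A,\mathfrak m)$ we put $\deg A=\dim_\Bbbk A$ and $H_A(i)=\dim\mathfrak m^i/\mathfrak m^{i+1}$. Its *socle degree* is the largest $s$ with $\mathfrak m^s\ne0$. We call $A$ *cleavable* if it is a flat limit of non-local algebras.

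A finite local algebra $\Lambda$ has *complexity at most $m$* if it is the local ring, at a $\Bbbk$-point, of a subscheme of $\mathbb A^m$ given by at most $m$ equations of the forms
$$u_i=1,\qquad u_i+u_j=u_l,\qquad u_iu_j=u_l. \tag{1.1}$$
Every finite local algebra defined over $\overline{\mathbb Q}$ has finite complexity. Indeed, it is a local factor of a finite algebra given by integer polynomials, and these can be broken into steps (1.1). By repeated squaring, $\Bbbk[z]/z^N$ has complexity at most $2\log_2N+1$.

**Theorem 1.1.** *Let $\Lambda$ have complexity at most $m$, where $m\ge1$. There is a finite local algebra $A\supset\Lambda$, free of rank $w\le(160m)^8$ over $\Lambda$, with the following property: every deformation $\mathcal A$ of $A$ over $\Bbbk[[\varepsilon]]$ admits a surjection*
$$\mathcal A\longrightarrow\Lambda[[\varepsilon]]$$
*with nilpotent kernel. In particular, every component of the Hilbert scheme through $[A]$ is elementary, and every algebra near $[A]$ has $\Lambda$ as a quotient.*

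So a small cover removes all deformations of $\Lambda$, even when $\Lambda$ is smoothable. For curvilinear $\Lambda$ we obtain components of a new kind.

**Theorem 1.2.** *For every $N\ge2$ there are an integer $w\le(480\log_2N)^8$ and an elementary component, in degree $d=Nw$, whose general member $A$ has*
$$H_A(i)\le w\ \text{ for all } i,\qquad \text{socle degree at least } N-1 .$$
*For large $N$ the associated graded algebra $\operatorname{gr}A$ is cleavable.*

For comparison, a non-cleavable standard graded algebra with $H\le w$ has socle degree less than $3w$, see Proposition 2.2. In Theorem 1.2 the socle degree is exponential in $w^{1/8}$.

Our last result limits this behaviour. Its point is that the constant does not depend on the first $c$ values of the Hilbert function.

**Theorem 1.3.** *For every $h\ge1$ there is an integer $M(h)$ with the following property. If $A$ is not cleavable, $c\ge h$, and $H_A(i)\le h$ for all $i\ge c$, then the socle degree of $A$ is less than $(M(h)+1)c$.*

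*One can take $M(1)=1$, and the resulting factor $2$ is optimal. There is $\gamma>0$ such that every valid choice has $M(h)\ge2^{\gamma h^{1/8}}$ for large $h$.*

Sections 3 and 4 prove Theorem 1.1. Section 5 contains the examples, including the optimality claims, and Section 6 proves the bound of Theorem 1.3.

### 1.2. A brief survey of earlier work

**Components.** Iarrobino and Emsalem [IE] and Shafarevich [Sh] found elementary components of socle degree two and three. Families of unbounded socle degree are due to Jelisiejew [J19] and to Satriano and Staal [SS1, SS2]. We know of no earlier elementary component whose general member has socle degree superlinear in the maximum of its Hilbert function.

**Universality.** Building on Vakil [Va] and Erman [Er], Jelisiejew [J20] proved that every singularity type appears on a Hilbert scheme of points up to retraction. This is the closest earlier work, and we use its frames as a black box. The new steps are an encoding of polynomial size and the passage to the total space of the universal family. The latter turns nilpotents *of the Hilbert scheme* into nilpotents *of a general algebra*. Encoding equations by incidences goes back to von Staudt and Mnëv. Exponential nilpotency from few equations is familiar from the effective Nullstellensatz [Ko].

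**Cleaving.** The term comes from [BBKT]. Casnati, Jelisiejew and Notari [CJN] introduced ray families, see also [J17, §6.1]. They proved that a Gorenstein algebra with Hilbert function $(1,H(1),\dots,H(c),1,\dots,1)$ and socle degree at least $2c$ is cleavable. The Gorenstein assumption is removed in [DJNT, Proposition 4.2]. This is essentially the bound of Theorem 1.3 for $h=1$. For general $h$ we lift arcs to a resolution, following Nash [Na], and move them sideways, as in [JK].

### 1.3. Open problems

We do not determine the first reducible case on $\mathbb A^3$, or for the Gorenstein locus on $\mathbb A^4$, asked for in [J17, §1.5]. Our long components have embedding dimension $O(\log d)$, which suggests the following.

**Problem 1.4.** Does Theorem 1.2 hold in a fixed embedding dimension, or inside the Gorenstein locus?

## 2. Preliminaries

A *deformation* of $A$ over a local ring is a finite flat algebra with special fiber $A$. By curve selection [J17, §5.1], the following are equivalent for any embedding of a finite local algebra $A$ into an affine space:

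1. $A$ is cleavable;
2. $[A]$ lies on a non-elementary component;
3. some deformation of $A$ over $\Bbbk[[\varepsilon]]$ has a non-local geometric generic fiber.

In particular, the non-cleavable local algebras form an open subset of the Hilbert scheme.

**Lemma 2.1.** *Let $(A,\mathfrak m)$ have socle degree $s$.*

1. *For all $z\in\mathfrak m$ and all $i$ we have $H_A(i)\le\deg A/zA$.*
2. *Suppose that $c\ge h\ge 1$ and $H_A(i)\le h$ for $i\ge c$. A general $z\in\mathfrak m$ satisfies $z^s\ne0$ and $\mathfrak m^{i+1}=z\mathfrak m^i$ for all $i\ge c$.*

*Proof.* We have $H_A(i)\le\dim\mathfrak m^i/z\mathfrak m^i=\dim(\mathfrak m^i\cap\ker z)\le\dim\ker z=\deg A/zA$.

Green's hyperplane restriction theorem [BH, Theorem 4.2.12] has the following special case: if a standard graded algebra has dimension at most $j$ in degree $j$, then its quotient by a general linear form vanishes in degree $j$. Apply this to $\operatorname{gr}A$ and use Nakayama's lemma. Finally, in characteristic zero $\mathfrak m^s$ is spanned by $s$-th powers. ∎

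The next proposition is a variant of Hartshorne's distraction [Ha] and is probably folklore.

**Proposition 2.2.** *A non-cleavable standard graded algebra $A$ with $H_A\le w$ has socle degree less than $3w$.*

*Proof.* By Lemma 2.1, a general linear form $z$ maps $A_i$ onto $A_{i+1}$ for $i\ge w$. Suppose the socle degree is at least $3w$. Then $H_A(j)=H_A(j+1)=H_A(j+2)\ne0$ for some $j\ge w$, so $z$ is bijective on $A_j$ and on $A_{j+1}$.

For $x\in A_1$ let $\varphi_x$ act as $z^{-1}x$ on $A_j$ and as zero in the other degrees. On $A_j$ we have $xz^{-1}y=yz^{-1}x$, as one sees after multiplying by $z$. It follows that the operators $x+\varepsilon\varphi_x$ on $A[[\varepsilon]]$ commute. The vector $1$ remains cyclic, so they define a deformation of $A$. The operator $z+\varepsilon\varphi_z$ has eigenvalues $0$ and $\varepsilon$, hence $A$ is cleavable. ∎

Below, $\Gamma$ denotes an arbitrary finite local $\Bbbk$-algebra. Let $J$ be a homogeneous ideal of finite colength in a polynomial ring $T$. Its *graded deformations* over $\Gamma$ are the homogeneous ideals of $T\otimes\Gamma$ which reduce to $J$ and have $\Gamma$-flat quotient. They are pro-represented by a complete local ring $\mathcal O_J$, that of the graded Hilbert scheme at $[J]$. We say that $T/J$ has *trivial negative tangents* if $\operatorname{Hom}_T(J,T/J)_{<0}$ is spanned by the partial derivatives. An algebra is a *retract* of $\mathcal O_J$ if its identity factors through $\mathcal O_J$ by local homomorphisms.

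**Theorem 2.3** ([J20, Proposition 1.4]). *Let $I\subset S=\Bbbk[x_1,\dots,x_n]$ be a homogeneous ideal with $I_2=0$ and $\operatorname{depth}(S_+,S/I)\ge3$. Let $a\ge2$, $T=S[y_1,\dots,y_n]$ and*
$$J=IT+(x_1,\dots,x_n)^{a+1}+(y_1,\dots,y_n)^2+\Big(\sum x_iy_i\Big).$$
*Then $T/J$ has trivial negative tangents, and the graded Hilbert scheme at $[J]$ locally retracts to the graded Hilbert scheme at $[I+S_{\ge a+1}]$. In particular, $\mathcal O_{I+S_{\ge a+1}}$ is a retract of $\mathcal O_J$.*

## 3. Graded ideals from configurations

In this section we realize $\Lambda$ as a retract of the graded deformation ring of an ideal in $O(m)$ variables, generated in bounded degree.

Let $E=\langle e_1,e_2,e_3\rangle$. A *configuration* is a finite poset $\mathcal P$ with subspaces $W_p\subset E$ of dimension one or two, such that $W_p\subset W_q$ whenever $p<q$. Different elements may carry the same subspace. A *lift* of a subspace $W\subset V$ over $\Gamma$ is a free direct summand of $V\otimes\Gamma$ reducing to $W$. A lift of a configuration consists of lifts $W'_p\subset E\otimes\Gamma$ with $W'_p\subset W'_q$ for $p<q$.

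**Lemma 3.1.** *Let $\Lambda$ have complexity at most $m$. There is a configuration with $|\mathcal P|\le9m+8$ such that every lift over $\Gamma$ determines, naturally in $\Gamma$, a homomorphism $\Lambda\to\Gamma$, and some lift over $\Lambda$ determines the identity.*

*Proof.* Let $\Lambda$ be the local ring at a solution $(\bar u_i)$ of equations (1.1). Take the lines $L_i=\langle e_i\rangle$ and the planes $P_{ij}=\langle e_i,e_j\rangle$, with $L_i,L_j<P_{ij}$. Add the lines
$$X=\langle e_1-e_2\rangle,\quad X_i=\langle e_1-\bar u_ie_2\rangle\quad\text{below }P_{12},$$
$$Y=\langle e_2-e_3\rangle,\quad Y_i=\langle e_2-\bar u_ie_3\rangle\quad\text{below }P_{23},$$
$$Z_i=\langle e_1-\bar u_ie_3\rangle\quad\text{below }P_{13}.$$
For each equation $u_i+u_j=u_l$ add a line $R=\langle e_1-\bar u_ie_2-\bar u_je_3\rangle$.

In any lift there is a basis $e_1',e_2',e_3'$, unique up to a common unit, in which the lifts of $L_1,L_2,L_3,X,Y$ keep the form above. The lifts of $X_i,Y_i,Z_i,R$ are then spanned by
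$$e_1'-a_ie_2',\qquad e_2'-b_ie_3',\qquad e_1'-c_ie_3',\qquad e_1'-xe_2'-ye_3'$$
for unique coefficients in $\Gamma$.

For each triple in the table we add a plane, spanned by the first two lines and placed above all three. This plane lifts precisely when the determinant of the three generators vanishes, which gives the listed condition.

| added for | triple | condition |
|---|---|---|
| each variable $u_i$ | $X_i,Y,Z_i$ | $c_i=a_i$ |
| | $X,Y_i,Z_i$ | $c_i=b_i$ |
| $u_i=1$ | $X,Y,Z_i$ | $c_i=1$ |
| $u_iu_j=u_l$ | $X_i,Y_j,Z_l$ | $c_l=a_ib_j$ |
| $u_i+u_j=u_l$ | $X_i,L_3,R$ | $x=a_i$ |
| | $Z_j,L_2,R$ | $y=c_j$ |
| | $X_l,Y,R$ | $a_l=x+y$ |

Thus $(a_i)$ is a solution of the equations lifting $(\bar u_i)$, that is, a homomorphism $\Lambda\to\Gamma$. Conversely, the tautological solution in $\Lambda$ gives a lift with $e_i'=e_i$. We used eight fixed elements, five for each variable and at most four for each equation. ∎

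Fix a configuration. For each $p\in\mathcal P$ take three new three-dimensional spaces of variables $D_{p1},D_{p2},D_{p3}$, which we call *tags*. Take one more three-dimensional space $U$ and put
$$V=E\oplus U\oplus\bigoplus_{p,i}D_{pi},\qquad S=\operatorname{Sym}V,\qquad \tau_p=D_{p1}D_{p2}D_{p3}\subset S_3 .$$
Let $M_p$ be the ideal generated by $W_p\tau_p\subset S_4$, and define
$$I=\sum_pM_p+\sum_{p,q\text{ incomparable}}(\tau_p\tau_q),\qquad \bar I=I+S_{\ge8}.$$

The ideal $I$ is graded by monomials $\mu$ in the tag variables. Let $\mathcal P(\mu)$ be the set of $p$ such that some monomial of $\tau_p$ divides $\mu$. The component of $I$ at $\mu$ is $\mu\cdot I(\mu)$, where the ideal $I(\mu)\subset\operatorname{Sym}(E\oplus U)$ is
$$I(\mu)=\begin{cases}0&\text{if }\mathcal P(\mu)=\emptyset,\\ (W_q)&\text{if }\mathcal P(\mu)\text{ is a chain with largest element }q,\\ (1)&\text{otherwise.}\end{cases} \tag{3.1}$$

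**Lemma 3.2.** *Let $I'$ be a graded deformation of $\bar I$ over $\Gamma$. There are unique lifts $W'_p,D'_{pi}\subset V\otimes\Gamma$ such that $I'_4=\sum_pW'_pD'_{p1}D'_{p2}D'_{p3}$.*

*Proof.* Let $I^\circ=\sum M_p$. It agrees with $\bar I$ in degrees at most five. The sum is direct in degrees at most six, because there the tag monomials $\mu$ which occur have degree at most five, so that $|\mathcal P(\mu)|\le1$.

Let $\mathcal K$ be the scheme of pairs of subspaces $K_4\subset S_4$, $K_5\subset S_5$ with $S_1K_4\subset K_5$, completed at $(I_4,I_5)$. Let $\mathcal G$ be the product of the Grassmannians of $V$, completed at the subspaces $W_p,D_{pi}$. For fixed $p$, any lifts of $W_p,D_{p1},D_{p2},D_{p3}$ are obtained from the trivial ones by an automorphism of $V\otimes\Gamma$. Hence multiplication defines a map $\mathcal G\to\mathcal K$. We claim that it is an isomorphism. As $\mathcal G$ is smooth, it is enough to show that the tangent map is injective and that the tangent space of $\mathcal K$ has dimension at most $\dim\mathcal G$.

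*Injectivity.* Fix $p$. Split $V$ into the four *factors* $W_p,D_{p1},D_{p2},D_{p3}$ and a complement, and grade $S$ by these five summands. The $p$-part of a tangent vector is a collection of maps $F\to F'$ from a factor to a different summand. It acts on $W_p\tau_p$ by the Leibniz rule.

Suppose that the image lies in $I_4$. All its terms involve tags of $p$, so it lies in $W_p\tau_p$. But the maps $F\to F'$ shift the multidegree in pairwise different nonzero ways. So each of them acts as zero, and hence is zero.

*Dimension.* The ideal $M_p$ is an external tensor product of four maximal ideals and a free module, so it has a linear resolution. Therefore the tangent space of $\mathcal K$ is $\bigoplus_p\operatorname{Hom}(M_p,S/I^\circ)_0$. The space $\operatorname{Ext}^1(M_p,I^\circ)_0$ depends only on degrees $4,5,6$ of $I^\circ$. The sequence $0\to I^\circ\to S\to S/I^\circ\to0$ thus gives
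$$\dim\operatorname{Hom}(M_p,S/I^\circ)_0\le\dim\operatorname{Hom}(M_p,S)_0-1+\sum_q\dim\operatorname{Ext}^1(M_p,M_q)_0 . \tag{3.2}$$

We evaluate the right side by the Künneth formula. For the maximal ideal $\mathfrak a$ of $\Bbbk[F]=\operatorname{Sym}F$, the Koszul complex gives:

- $\operatorname{Hom}(\mathfrak a,\mathfrak a)=\Bbbk[F]$;
- $\operatorname{Ext}^1(\mathfrak a,\mathfrak a)$ is $F^*$, placed in degree $-1$, if $\dim F\ge2$, and is zero if $\dim F=1$;
- $\operatorname{Hom}(\mathfrak a,\Bbbk[F])$ is $\Bbbk[F]$ if $\dim F\ge2$, and is $\Bbbk[F](1)$ if $\dim F=1$;
- $\operatorname{Ext}^1(\mathfrak a,\Bbbk[F])=0$ if $\dim F=3$.

Let $q\ne p$. Over $\operatorname{Sym}E$, the modules $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from $(W_p)$ to $(W_q)$ live in degrees at least $-1$. Each of the three tags of $q$ contributes degree at least $1$, and all remaining factors contribute degree at least $0$. Hence $\operatorname{Ext}^1(M_p,M_q)_0=0$.

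For $q=p$ we get $\operatorname{Ext}^1(M_p,M_p)_0=\bigoplus F^*\otimes V/F$, summed over the factors of dimension at least two. Finally, $\dim\operatorname{Hom}(M_p,S)_0-1$ equals $\dim V/W_p$ if $W_p$ is a line, and zero otherwise.

So the right side of (3.2) is $\sum\dim F\cdot\dim V/F$, over all four factors. Summing over $p$ gives $\dim\mathcal G$. ∎

**Lemma 3.3.** *In Lemma 3.2 we have $W'_p\subset W'_q$ whenever $p<q$.*

*Proof.* By induction on $\deg\Gamma$, assume the inclusion modulo an ideal $\mathfrak b\subset\Gamma$ killed by the maximal ideal. Write $v'\in W'_p$ as $v''+v$, with $v''\in W_q'$ and $v\in V\otimes\mathfrak b$.

Choose monomials $t_p\in\tau_p$, $t_q\in\tau_q$, and lifts $t_p',t_q'$ in the products of the lifted tags. Then
$$t_pt_qv=t_q'(t_p'v')-t_p'(t_q'v'')\in I_7'\cap(S_7\otimes\mathfrak b)=I_7\otimes\mathfrak b,$$
where the last equality is flatness. By (3.1) we have $I(t_pt_q)=(W_q)$. Hence $v\in W_q\otimes\mathfrak b\subset W'_q$. ∎

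**Proposition 3.4.** *Let $\Lambda$ have complexity at most $m$. There is a standard graded algebra $B=T/J$ with trivial negative tangents, $B_{\ge9}=0$ and $\deg B\le(160m)^8$, such that $\Lambda$ is a retract of $\mathcal O_J$.*

*Proof.* Take the configuration of Lemma 3.1. A graded deformation of $\bar I$ gives subspaces $W'_p$ satisfying the inclusions, by Lemmas 3.2 and 3.3. Projecting them to $E\otimes\Gamma$ gives a lift of the configuration, and so a homomorphism $\Lambda\to\Gamma$. This is natural in $\Gamma$, hence defines $\Lambda\to\mathcal O_{\bar I}$.

Conversely, take the lift over $\Lambda$ from Lemma 3.1 and substitute $W'_p$ for $W_p$ in the definition of $\bar I$. Formula (3.1) holds with $W'_q$ in place of $W_q$, so the quotient is flat. This defines $\mathcal O_{\bar I}\to\Lambda$. By the uniqueness in Lemma 3.2, the composition is the identity.

We have $I_2=0$, and a basis of $U$ is a regular sequence on $S/I$. Apply Theorem 2.3 with $a=7$. Here $n=6+9|\mathcal P|\le81m+78$, so
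$$\deg B\le(n+1)\binom{n+7}{7}\le(n+1)^8\le(160m)^8. \qquad∎$$

## 4. Proof of Theorem 1.1 — deformations of the total space

Let $B=T/J$ be as in Proposition 3.4 and put $w=\deg B$. From now on $x_\nu$ denote all the variables of $T$. The map $\mathcal O_J\to\Lambda$ gives a graded deformation
$$A=(T\otimes\Lambda)/J_\Lambda .$$
This is a local algebra, free of rank $w$ over $A_0=\Lambda$. We now study its deformations as a $\Bbbk$-algebra.

Choose generators $z_1,\dots,z_r$ of $\Lambda$ and write $A=P/\mathcal J$, where $P=T[z_1,\dots,z_r]$. We grade $P$ by $\deg x_\nu=1$ and $\deg z_i=0$. The ideal $\mathcal J$ is homogeneous.

**Lemma 4.1.** *Every element of $\operatorname{Hom}_P(\mathcal J,A)_{<0}$ has the form $\sum_\nu c_\nu(z)\,\partial/\partial x_\nu$.*

*Proof.* Such a map $\varphi$ kills $\mathcal J_0$, so it is defined on $J_\Lambda$. Take a composition series $\Lambda=\mathfrak b_0\supset\mathfrak b_1\supset\dots\supset0$ and suppose that $\varphi$ has values in $\mathfrak b_jA$. By flatness, $\mathfrak b_jA/\mathfrak b_{j+1}A\simeq B$ and $J_\Lambda\otimes_\Lambda\Bbbk=J$.

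Thus $\varphi$ induces an element of $\operatorname{Hom}_T(J,B)_{<0}$, which is a combination of partial derivatives. Subtracting this combination, multiplied by a generator of $\mathfrak b_j/\mathfrak b_{j+1}$, we get a map with values in $\mathfrak b_{j+1}A$. We conclude by induction. ∎

Put $O_j=\Bbbk[\varepsilon]/\varepsilon^j$ and $P_j=P\otimes O_j$. The next lemma is the usual argument about weights [Pi, J19]. We include it because some of our variables have degree zero.

**Lemma 4.2.** *Let $\mathcal A$ be a deformation of $A$ over $\Bbbk[[\varepsilon]]$. There are a nilpotent ideal $\mathfrak n\subset\mathcal A$ and compatible $O_j$-flat graded quotients $A^{(j)}$ of $P_j$, with $A^{(1)}=A$, such that $A^{(j)}_0=\mathcal A/(\mathfrak n+\varepsilon^j\mathcal A)$.*

*Proof.* Fix homogeneous generators $f_i$ of $\mathcal J$, of degrees $d_i$, and homogeneous generators of the relations among them. Lifting the variables to $\mathcal A$, write $\mathcal A/\varepsilon^j\mathcal A=P_j/\mathcal J^{(j)}$. We show by induction on $j$ that the lifts can be chosen so that the following holds.

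$(*_j)$ The ideal $\mathcal J^{(j)}$ contains lifts $F_i\in(P_j)_{\ge d_i}$ of the $f_i$. Every generating relation $(r_i)$, of degree $e$, lifts to a relation $\sum R_iF_i=0$ with $R_i\in(P_j)_{\ge e-d_i}$.

The case $j=1$ is trivial. Assume $(*_j)$, and lift $F_i$ and $R_i$ to $P_{j+1}$ with the same bounds on degrees. For some $g_i\in P$ we have $F_i+\varepsilon^jg_i\in\mathcal J^{(j+1)}$. After absorbing terms into $F_i$, we may assume $g_i\in P_{<d_i}$.

Write $\sum R_iF_i=\varepsilon^jf$ with $f\in P_{\ge e}$. Then $\varepsilon^j(f+\sum r_ig_i)\in\mathcal J^{(j+1)}$, so $f+\sum r_ig_i\in\mathcal J$ by flatness. Since $\sum r_ig_i\in P_{<e}$ and $\mathcal J$ is homogeneous, both $f$ and $\sum r_ig_i$ lie in $\mathcal J$.

Hence $f_i\mapsto g_i$ is an element of $\operatorname{Hom}(\mathcal J,A)_{<0}$. By Lemma 4.1 it equals $\sum c_\nu(z)\,\partial/\partial x_\nu$. After the substitution $x_\nu\mapsto x_\nu-\varepsilon^jc_\nu(z)$, the ideal $\mathcal J^{(j+1)}$ contains the $F_i$ themselves. Write $f=\sum s_if_i$ with $s_i\in P_{\ge e-d_i}$ and replace $R_i$ by $R_i-\varepsilon^js_i$. This proves $(*_{j+1})$ without changing anything modulo $\varepsilon^j$.

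The lifts of the $x_\nu$ converge in $\mathcal A$; let $\mathfrak n$ be the ideal they generate. The $F_i$ generate $\mathcal J^{(j)}$, by flatness and Nakayama's lemma. Since $A_{\ge9}=0$, we have $P_{\ge9}=\sum f_iP_{\ge9-d_i}$. Thus
$$(P_j)_{\ge9}\subset\mathcal J^{(j)}+\varepsilon(P_j)_{\ge9},$$
and so $(P_j)_{\ge9}\subset\mathcal J^{(j)}$. This holds for all $j$, hence $\mathfrak n^9=0$.

Let $A^{(j)}$ be the quotient of $P_j$ by the degree $d_i$ parts of the $F_i$. The degree $e$ part of $\sum R_iF_i=0$ lifts the relation $(r_i)$. All relations lift, so $A^{(j)}$ is flat over $O_j$. Its degree zero part is $P_j/(F_i,x_\nu)=\mathcal A/(\mathfrak n+\varepsilon^j\mathcal A)$. ∎

*Proof of Theorem 1.1.* Apply Lemma 4.2 and put $\Lambda_j=A^{(j)}_0$. This is a finite local algebra, flat over $O_j$ and reducing to $\Lambda$.

Lifting a $\Lambda$-basis of $A$ gives a surjection $\Lambda_j^{\oplus w}\to A^{(j)}$. Both sides have dimension $jw\deg\Lambda$, so $A^{(j)}$ is free over $\Lambda_j$. Thus $A^{(j)}$ is a graded deformation of $B$ over $\Lambda_j$, and we obtain homomorphisms
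$$\Lambda\to\mathcal O_J\to\Lambda_j .$$
They are compatible in $j$, and for $j=1$ the composition is the identity.

By Nakayama's lemma and comparison of degrees, $\Lambda\otimes O_j\to\Lambda_j$ is an isomorphism. In the limit, $\mathcal A/\mathfrak n\simeq\Lambda[[\varepsilon]]$. As $\mathfrak n$ is nilpotent, the geometric generic fiber of $\mathcal A$ is local, so $A$ is not cleavable.

The subschemes containing a copy of $\operatorname{Spec}\Lambda$ form a constructible subset of the Hilbert scheme. We have shown that it contains the generic point of every formal curve through $[A]$. By curve selection, it is a neighbourhood of $[A]$. ∎

## 5. Examples — long components

In this section $\Lambda=\Bbbk[z]/z^N$ with $N\ge2$, and $A$ is the algebra of Section 4. The complexity of $\Lambda$ is at most $3\log_2N$, so $w\le(480\log_2N)^8$.

*Proof of Theorem 1.2.* Take any component through $[A]$. It is elementary, and its degree is $d=Nw$. Since $\deg A/zA=w$, semicontinuity shows that a general member $A'$ has an element $z'$ in its maximal ideal with $\deg A'/z'A'\le w$.

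By Lemma 2.1 we have $H_{A'}\le w$. The values of $H_{A'}$ sum to $Nw$, so the socle degree is at least $N-1$. The algebra $\operatorname{gr}A'$ has the same Hilbert function. For large $N$ we have $N-1\ge3w$, so it is cleavable by Proposition 2.2. ∎

**Example 5.1** (growth of $M(h)$). For large $h$ take $N=\lfloor2^{h^{1/8}/480}\rfloor$, so that $w\le h$. The algebra $A$ is not cleavable, has $H_A\le h$, and satisfies $z^{N-1}\neq 0$. The bound of Theorem 1.3 with $c=h$ forces $(M(h)+1)h\ge N$. This gives the lower bound stated there.

**Example 5.2** (the factor $2$ is optimal). Let $\sigma$ belong to a $\Lambda$-basis of the top graded piece of $A$, so that $\sigma A_+=0$. Let $\Bbbk[z]$ act on $A_+$ through $\Lambda$, and for $t\in\Bbbk$ put
$$A(t)=(\Bbbk[z]\oplus A_+)/(z^N-t\sigma).$$
The element $z^N-t\sigma$ annihilates $A_+$. Hence $\Bbbk[z]_{<N}\oplus A_+$ maps isomorphically onto each $A(t)$, and we get a flat family with $A(0)=A$. By openness, $A(t)$ is local and not cleavable for general $t$.

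We have $z^NA_+=0$ and $A_+^9=0$. Therefore, for $i\ge N+8$, the $i$-th power of the maximal ideal of $A(t)$ is spanned by the elements $z^j=tz^{j-N}\sigma$ with $j\ge i$. For $N\ge9$ the socle degree is thus $2N-1$, and
$$H_{A(t)}(i)=1\qquad\text{for }N+8\le i\le2N-1 .$$
Letting $N$ grow, we see that the factor $2$ in Theorem 1.3, and in [DJNT, Proposition 4.2], cannot be lowered.

## 6. Cleaving long tails

It remains to prove the upper bound of Theorem 1.3. We view the tail of an algebra as an arc in a fixed variety, and deform this arc without changing its initial jet.

Let $X_w$ be the affine scheme with coordinates $q_i$, $a_{ij}^l=a_{ji}^l$, $b_{ij}^l$, $g_{ijk}^l$, with all indices in $\{1,\dots,w\}$, and equations
$$q_ia_{ij}^l=q_lb_{ij}^l,\qquad \sum_r\big(a_{ij}^ra_{rk}^l-a_{jk}^ra_{ir}^l\big)=q_l\,g_{ijk}^l. \tag{6.1}$$
For a point with values in a ring $R$, these equations say that $e_ie_j=\sum a_{ij}^le_l$ is a well-defined, commutative and associative product on $\bigoplus(R/q_l)e_l$.

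Put $Q=\prod q_l$. The locus $X_w^\circ=\{Q\ne0\}$ is isomorphic to an open subset of the affine space with coordinates $q,a$. By Hironaka's theorem [Hi], there are a smooth variety $Y_w$ and a proper map $Y_w\to X_w$ which is an isomorphism over $X_w^\circ$, such that the divisor $\sum n_\alpha E_\alpha$ of $Q$ on $Y_w$ has simple normal crossings. Define
$$M(h)=\max_{1\le w\le h}\sum_\alpha n_\alpha .$$
For $w=1$ we may take the plane with coordinates $q,a$, so $M(1)=1$.

Now fix a finite local algebra $(A,\mathfrak m)$, an element $z\in\mathfrak m$ and an integer $c\ge1$. Let $R=\Bbbk[[z]]$ and $w=\dim z^cA/z^{c+1}A$. As an $R$-module,
$$A=\bigoplus_{l=1}^w(R/z^cq_l)\,e_l\ \oplus\ G,\qquad z^cG=0,$$
where each $q_l$ is a positive power of $z$. Write $e_ie_j=\sum a_{ij}^le_l+\mu_{ij}$, with $a_{ij}^l=a_{ji}^l\in R$ and $\mu_{ij}\in G$.

The ideal $K=(0:z^c)$ equals $\bigoplus Rq_le_l\oplus G$. The algebra $A/K$ therefore gives unique $b,g$ satisfying (6.1). We obtain an arc $\theta=(q,a,b,g)\in X_w(R)$ with
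$$\operatorname{ord}Q(\theta)=\dim z^cA .$$

**Lemma 6.1.** *Let $\tilde\theta=(\tilde q,\tilde a,\tilde b,\tilde g)\in X_w(R[[\varepsilon]])$ be congruent to $\theta$ modulo $\varepsilon z^c$. Then*
$$\mathcal A=\bigoplus_l\big(R[[\varepsilon]]/z^c\tilde q_l\big)e_l\ \oplus\ G[[\varepsilon]]$$
*has an $R[[\varepsilon]]$-algebra structure making it a deformation of $A$.*

*Proof.* By Weierstrass preparation, $\mathcal A$ is finite and free over $\Bbbk[[\varepsilon]]$. Define an $R[[\varepsilon]]$-linear map $\iota\colon K[[\varepsilon]]\to\mathcal A$ by $q_le_l\mapsto\tilde q_le_l$ and by the identity on $G$. Define a commutative product $*$ on the generators $\{e_i\}\cup G$ by
$$e_i*e_j=\sum_l\tilde a_{ij}^le_l+\mu_{ij},\qquad u*v=\iota(uv)\ \text{ if }u\in G\text{ or }v\in G .$$
It is well defined by the first equation of (6.1). Below we use repeatedly that tildes may be dropped from coefficients of elements of $K[[\varepsilon]]$, because $z^cK=0$.

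For every generator $u$ and every $v\in K$ we have
$$u*\iota(v)=\iota(uv). \tag{6.2}$$
This is clear unless $u=e_i$ and $v=q_je_j$. In that case the left side is $\iota\big(\sum_l\tilde b_{ji}^lq_le_l+\tilde q_j\mu_{ij}\big)$, and dropping tildes gives the right side.

Consider three generators $u_1,u_2,u_3$, at least one of them in $G$. Then $(u_1*u_2)*u_3=\iota(u_1u_2u_3)$. This follows from (6.2) if $u_1$ or $u_2$ lies in $G$, and by dropping tildes otherwise. So the associator of such a triple vanishes.

By (6.1), the associator of $e_i,e_j,e_k$ is the image under $\iota$ of
$$\sum_l\tilde g_{ijk}^lq_le_l+\sum_r\big(\tilde a_{ij}^r\mu_{rk}-\tilde a_{jk}^r\mu_{ir}\big)+\mu_{ij}e_k-e_i\mu_{jk}.$$
After dropping tildes this is the associator in $A$, which is zero. So $*$ is associative, and modulo $\varepsilon$ it is the product of $A$.

Finally, let $e\in\mathcal A$ lift $1\in A$. Multiplication by $e$ is bijective, and the solution $u$ of $e*u=e$ is a unity. ∎

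**Proposition 6.2.** *If $w\le h$ and $\dim z^cA>M(h)\,c$, then $A$ is cleavable.*

*Proof.* The generic point of $\theta$ lies in $X_w^\circ$, so $\theta$ lifts to $Y_w$ by properness. Choose formal coordinates $y_\alpha$ at the centre of the lifted arc, such that $Q$ is a unit times $\prod y_\alpha^{n_\alpha}$. For $n_\alpha>0$ write $y_\alpha(\theta)=z^{v_\alpha}u_\alpha$ with $u_\alpha\in R^*$. Then
$$\sum n_\alpha v_\alpha=\dim z^cA>M(h)\,c,$$
so $v_\beta>c$ for some $\beta$ with $n_\beta>0$.

Replace $y_\beta(\theta)$ by $(z-\varepsilon)z^{v_\beta-1}u_\beta$ and keep the other coordinates. Since $Y_w$ is smooth, this defines an $R[[\varepsilon]]$-point of $Y_w$. Its image $\tilde\theta$ in $X_w$ is congruent to $\theta$ modulo $\varepsilon z^c$, so Lemma 6.1 gives a deformation $\mathcal A$.

The prime element $z-\varepsilon$ divides $Q(\tilde\theta)$, hence divides some $\tilde q_l$. On the generic fiber of the summand $R[[\varepsilon]]/z^c\tilde q_l$, the element $z$ has both eigenvalues $0$ and $\varepsilon$. So the generic fiber of $\mathcal A$ is not local. ∎

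*Proof of Theorem 1.3.* Let $s$ be the socle degree and choose $z$ as in Lemma 2.1(2). Then
$$w=\dim(z^cA\cap\ker z)\le\dim(\mathfrak m^c\cap\ker z)=\dim\mathfrak m^c/z\mathfrak m^c=H_A(c)\le h .$$
Since $z^s\ne0$ and $A$ is not cleavable, Proposition 6.2 gives $s-c+1\le\dim z^cA\le M(h)\,c$. The optimality claims are Examples 5.1 and 5.2. ∎
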